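# A short proof that the tangle 1/3 + (−1/3) is persistently laminar

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brittenham proved that the complement of the tangle $T_0=1/3+(-1/3)$ contains a lamination which is essential in the exterior of every knot containing $T_0$, and which stays essential after every non-trivial Dehn surgery. We obtain both assertions at once, from a single innermost circle argument and a linking number. One further step gives the versions for $2n$-string tangles and for links.

## §0 Introduction

A closed orientable 3-manifold containing an essential lamination has universal cover $\mathbf R^3$ [GO]. A lamination in a knot exterior is called *persistent* if it is essential there and in every non-trivial Dehn filling, so a knot with such a lamination has a strong form of Property P. Starting from an example of Oertel, Brittenham [Br1] showed that the sum $T_0$ of the rational tangles $1/3$ and $-1/3$ is *persistently laminar*. This means that one lamination, lying in the complement of $T_0$ in its 3-ball, is persistent for every knot obtained by gluing another tangle to $T_0$.

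Brittenham's proof, like that of its extension in [Br2], treats the knot exterior and the surgered manifolds separately. In the exterior he classifies the possible compressing disks up to isotopy. After surgery he proves irreducibility by studying a $\partial$-incompressible planar surface, and gets incompressibility from a theorem of Menasco [Me]. Wu [Wu2, §8] later recovered the result as one of a large family. He builds branched surfaces using a calculus of sink marks, and obtains laminations from Li's theorem [Li]. For persistence he splits off a solid torus around the knot along two meridional annuli, and shows that the pieces are essential cusped manifolds.

In this paper we give a shorter proof. We cut along the same two annuli as Wu (see also [Wu1, §1]). What we add is the remark that only one curve has to be tested for compressibility. The horizontal boundary consists of two once-punctured tori, so if it compresses then the cusp curve bounds a disk. The cusp curve misses the annuli, so no arcs of intersection ever arise, and the innermost circle argument that removes spheres removes this disk too. The knot exterior and all of the surgeries are handled together. Menasco's theorem, Li's theorem and the analysis of $\partial$-compressions all drop out. The only substantial result we quote is the Gabai–Oertel criterion, on which the earlier proofs also rest.

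We describe the branched surface in coordinates, so that no step depends on a picture. We claim no originality for the surface itself. It is modelled on Oertel's, which Naimi redrew so as to display its handles [Br1, §5]. The Cantor set construction of the lamination is the one in [Br1], and the mirror symmetry used in §2 is that of the symmetric unions of Kinoshita and Terasaka [KT].

## §1 The lamination

Let $B$ be a branched surface without boundary in the interior of a compact orientable 3-manifold $M$. Write $N(B)$ for its $I$-fibered neighborhood, and $\partial_hN(B)$ and $\partial_vN(B)$ for the horizontal and vertical boundary. Put $Y=M\setminus\operatorname{int}N(B)$. Then $B$ is *essential* in $M$ if the following hold.

1. $B$ fully carries a lamination.
2. $B$ carries no sphere and no torus bounding a solid torus, and has no disk of contact.
3. $Y$ contains no monogon, and no component of $\partial_hN(B)$ is a sphere.
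4. $Y$ is irreducible.
5. $\partial_hN(B)$ and $\partial M$ are incompressible in $Y$.

The Gabai–Oertel criterion says that a lamination fully carried by an essential branched surface is essential ([GO]; see also [Li, Proposition 1.1]).

Our branched surface is made from two washers stacked in $S^3=\mathbf R^3\cup\{\infty\}$. In the $xy$-plane, let $\Omega$ be the closed disk of radius $4$ about the origin. Let $\omega_+$ and $\omega_-$ be the open disks of radius $1/2$ about $(-1,0)$ and $(1,0)$, respectively. The washers are the solid tori

$$V_+=(\Omega\setminus\omega_+)\times[0,2],\qquad V_-=(\Omega\setminus\omega_-)\times[-2,0].$$

Each blocks one end of the hole in the other. We remove the two blocking disks, and set

$$B=(\partial V_+\cup\partial V_-)\setminus\big((\omega_+\cup\omega_-)\times\{0\}\big).$$

Rounding the edges of the washers makes $B$ a branched surface. It branches only along the circle $\gamma=\partial\Omega\times\{0\}$, where the cusp opens to the outside.

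```
                   : α
    +-----------+  :  +---------------------+
    |           |  :  |                     |
    |    o L+   |  :  |      o L+           |
    |           |  :  |      :              |
  γ >-----------+  :  +---+  :  +-----------< γ
    |              :      |  :  |           |
    |           L- o      |  :  |   L- o    |
    |                     |  :  |           |
    +---------------------+  :  +-----------+
                             : α
```

*Figure 1. The section $y=0$ of $B$, with the circles $L_\pm$ and the arc $\alpha$ of §2.*

We will use two properties of $B$.

**(A)** *$B$ is transversely orientable, its branch locus is one embedded circle $\gamma$, and cutting along $\gamma$ gives a pair of pants $F$.*

To orient $B$, let the normal point into $V_+$ and out of $V_-$. Cutting along $\gamma$ leaves three disks (top, middle and bottom) joined by two tubes, which is a pair of pants.

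**(B)** *$H=S^3\setminus\operatorname{int}N(B)$ is a ball $Q$ with two 1-handles $h_+$ and $h_-$. The annulus $\partial_vN(B)$ lies in $\partial Q$ and separates it into two disks $P_+$ and $P_-$, and both feet of $h_\pm$ lie in $P_\pm$.*

To see this, let $O$ be the ball outside $\Omega\times[-2,2]$. Then $H$ is a slightly shrunken copy of the chain

$$V_+,\qquad \overline\omega_-\times[-2,0],\qquad O,\qquad \overline\omega_+\times[0,2],\qquad V_-,$$

in which consecutive pieces are joined along a disk. The annulus $\partial_vN(B)$ runs around the equator of $O$, between the two tubes. Take $h_+=V_+\cap\{x\le-1\}$ and $h_-=V_-\cap\{x\ge1\}$. What remains is a chain of five balls, and this is $Q$.

By (B), $\partial_hN(B)$ consists of two once-punctured tori $R_+$ and $R_-$. From now on $\gamma$ also denotes the core of $\partial_vN(B)$.

Conditions (1)–(3) hold in any manifold containing $N(B)$, as we now check. Let $\partial_0F,\partial_1F,\partial_2F$ be the boundary circles of $F$, with $\partial_0F$ on the one-sheeted side of $\gamma$. By (A), $N(B)$ is obtained from $F\times[0,1]$ by gluing $\partial_1F\times[0,1]$ and $\partial_2F\times[0,1]$ into $\partial_0F\times[0,1]$, using the maps $s\mapsto s/3$ and $s\mapsto(s+2)/3$ on the fibers. The middle-thirds Cantor set $C$ is the union of its images under these two maps. So $F\times C$ glues up to a lamination $\mathcal L$ fully carried by $B$, which proves (1).

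A closed surface carried by $B$, or a surface of contact, is a union of copies of $F$ glued along circles. Its Euler characteristic is therefore negative, which proves (2).

The boundary of a monogon would cross $\partial_vN(B)$ exactly once. This is impossible, because that annulus separates $R_+$ from $R_-$. Since neither of $R_\pm$ is a sphere, (3) follows.

## §2 The tangle $T_0$

The cores of $h_+$ and $h_-$ form a tangle in the ball $S^3\setminus\operatorname{int}Q$, and $\mathcal L$ lies in the complement of this tangle.

**Proposition.** *This tangle is homeomorphic to $T_0=1/3+(-1/3)$.*

**Proof:** Let $L_+$ and $L_-$ be the horizontal circles of radius $2$ centered at $(-1,0,1)$ and $(1,0,-1)$. They are cores of $V_+$ and $V_-$. Join them by the arc

$$\alpha=\{(1,0,z):z\le1\}\ \cup\ \{\infty\}\ \cup\ \{(-1,0,z):z\ge-1\},$$

which runs along the chain of §1. The graph $L_+\cup\alpha\cup L_-$ meets each of the five balls making up $Q$ in an unknotted arc or tripod. We may therefore shrink $Q$ along the graph to a thin neighborhood of $\alpha$, symmetric about the sphere $\Sigma=\{y=0\}\cup\{\infty\}$. Our tangle is the part of $L_+\cup L_-$ outside $Q$.

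In the ball $\{y\geq0\}\cup\{\infty\}$ the circles $L_\pm$ leave two semicircles. These are parallel, through disjoint flat half-disks, to their diameters $d_\pm\subset\Sigma$, so they form a rational tangle. Our tangle is the double of this one along the twice-punctured disk $\Sigma\setminus\operatorname{int}Q$. It is thus a sum $p/q+(-p/q)$. By the usual description of rational tangles by slopes (see [HT]), $|q|$ is the number of points in which the circle $c=\Sigma\cap\partial Q$ meets each diameter, once they are in minimal position in the four-punctured sphere.

The arc $\alpha$ starts at an end of $d_+$, crosses $d_-$, crosses $d_+$, and stops at an end of $d_-$. So $c$, which runs once around $\alpha$, meets the diameters in the cyclic order

$$d_+,\ d_-,\ d_+,\ d_-,\ d_+,\ d_-.$$

No two consecutive points lie on the same diameter. Hence there is no bigon, the position is minimal, and $|q|=3$.

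Adding an integer to $p/q$, or changing its sign, does not change the double. So we may take $p/q=1/3$. $\square$

## §3 Persistence

By §2, the knots obtained by gluing a tangle to $T_0$ are exactly the knots in $H$ which meet each of $h_+$ and $h_-$ in its core.

**Theorem.** *Let $K$ be any such knot, and let $M$ be either the exterior of $K$ or the result of a non-trivial Dehn surgery on $K$. Then $B$ is essential in $M$. Hence $\mathcal L$ is persistent for $K$, and $T_0$ is persistently laminar.*

**Proof:** Only (4) and (5) remain to be proved.

The knot meets $Q$ in two arcs. Each runs from $P_+$ to $P_-$, since an arc joining the two feet of one handle would close up without visiting the other handle. Thicken the arcs to solid tubes whose ends are the feet of the handles. The tubes and handles together form a solid torus with core $K$. Let $X$ be the closure of the rest of $H$. It meets the solid torus in a pair of annuli $U$, the sides of the tubes, whose cores are meridians of $K$.

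Do the drilling or the surgery inside this solid torus, and call the result $W$. Then $W$ is $T^2\times I$ or a solid torus, and

$$Y=X\cup_UW .$$

We need two facts about the pieces.

**(a)** *$X$ and $W$ are irreducible.* This is clear for $W$. A sphere in $X$ bounds a ball on each side in $S^3$, by Alexander's theorem. Since $S^3\setminus X$ is connected, one of the two balls lies in $X$.

**(b)** *The core of each annulus of $U$ is non-zero in $H_1(W)$ and in $H_1(X)$, and $\gamma$ is non-zero in $H_1(X)$.* The meridian of $K$ is non-zero in $H_1(W)$, because it is not the slope being filled. For $X$, take either arc of $K\cap Q$ and close it up outside $Q$. The resulting loop misses $X$ and links the meridian of that arc once. It also links $\gamma$ once, because the arc runs from $P_+$ to $P_-$.

Call a surface in $Y$ *bad* if it is a sphere bounding no ball, a disk with boundary $\gamma$, or a compressing disk for $\partial M$. An essential simple closed curve in a once-punctured torus is either parallel to the boundary or non-separating, and compressing along a non-separating curve turns the punctured torus into a disk. So if $R_+$ or $R_-$ compresses, then $\gamma$ bounds a disk in $Y$. It is therefore enough to show that there is no bad surface.

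Suppose there is one. Choose a bad surface $S$, transverse to $U$, for which $S\cap U$ has the fewest components. These components are all circles, since $\partial S$ misses $U$.

If $S\cap U\neq\emptyset$, a circle innermost on $S$ bounds a disk in $X$ or in $W$, so by (b) it is inessential in $U$. Some circle of $S\cap U$ then bounds a disk in $U$ whose interior misses $S$. Surger $S$ along this disk. If $S$ is a disk, one of the resulting pieces is a disk with the same boundary. If $S$ is a sphere, we get two spheres, and they cannot both bound balls, since $S$ does not. In either case we have a bad surface meeting $U$ in fewer circles, contrary to our choice.

So $S$ lies in $X$ or in $W$. It is not a sphere, by (a). It is not a disk bounded by $\gamma\subset X$, by (b). It is not a compressing disk for $\partial M$, since such a disk would lie in $W=T^2\times I$. This contradiction completes the proof. $\square$

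The proof used nothing about $B$ except (A) and (B). It therefore applies equally to Oertel's branched surface as drawn in [Br1], with $h_\pm$ taken to be thin neighborhoods of the disks called $D_1$ and $D_2$ there. This gives the Theorem and the Proposition of [Br1] in their original form.

## §4 Generalizations

The $2n$-string tangles of [Br1, §§4–5] come from branched surfaces $B\subset S^3$ which satisfy (A) and (B) with two changes. The surface $F$ is only required to be connected, and $n$ handles are attached to each of $P_+$ and $P_-$. For an example, drill $n$ vertical holes through the upper washer instead of one, all away from $\omega_-$. The part of the plane $z=0$ outside $\gamma$ then cuts $H$ into two handlebodies of genus $n$, and any complete systems of meridian disks for them which miss this plane determine a choice of handles.

**Theorem.** *Let $B$ be such a branched surface. Let $K$ be a link made of the cores of the $2n$ handles and $2n$ disjoint arcs in $Q$, each running from $P_+$ to $P_-$. Let $M$ be obtained from the exterior of $K$ by non-trivial Dehn filling on any set of components, possibly empty. Then $B$ is essential in $M$.*

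**Proof:** The surface $F$ is connected and has three boundary circles, so $\chi(F)<0$. Conditions (1)–(3) follow as in §1.

Define $X$, $W$ and $U$ as in §3. Now $W$ has one component for each component of $K$, and $U$ consists of $2n$ annuli. Facts (a) and (b) hold with the same proofs. So, as before, $Y$ is irreducible and $\partial M$ is incompressible in $Y$.

The surfaces $R_\pm$ now have genus $n$, so they need one more step. Suppose that $R_+$, say, compresses. Choose a compressing disk $D$ for it, transverse to $U$, which meets $U$ in the fewest components. The argument of §3 shows that none of these is a circle. Each annulus of $U$ has only one boundary circle on $R_+$, so every arc of $D\cap U$ cuts a disk off $U$. Surgering $D$ along an outermost such disk would give two disks meeting $U$ in fewer arcs, at least one of which compresses $R_+$. Hence $D$ misses $U$.

If $D\subset W$, then $\partial D$ is an essential curve on the side of a handle. It is thus a meridian of $K$, contradicting (b). If $D\subset X$, then $\partial D$ bounds a disk in $P_+$. This disk contains a foot of some handle, because $\partial D$ is essential in $R_+$. The arc of $K\cap Q$ starting at that foot ends in $P_-$. Closing it up outside $Q$ gives a loop which misses $X$ and links $\partial D$ once, and this is impossible. $\square$

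This also yields the further 2-string tangles of [Br1]. Suppose that $K$ is a knot as in the theorem, and that a ball $Q'\subset\operatorname{int}Q$ meets $K$ in subarcs of two different arcs of $K\cap Q$. Suppose also that one of the two strings of $K$ outside $Q'$ joins the two ends of these subarcs which lead to $P_+$. Any tangle in $Q'$ which completes the outside strings to a knot must then join ends leading to $P_+$ with ends leading to $P_-$. The theorem applies to every such knot, so the tangle outside $Q'$ is persistently laminar.

## §5 Concluding remarks

The surgery slope enters the argument only once, in the statement that the meridian of $K$ survives in $H_1(W)$. The complementary tangle enters only through Alexander's theorem and a linking number. This is why it does not matter how that tangle is knotted, or whether it is rational or split.

Our argument concerns the tangles of [Br1]. Wu's constructions [Wu2] reach many other Montesinos tangles, and we do not reprove those results. It would be interesting to know which of them can also be obtained from a branched surface with a single embedded branch curve.
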